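\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Adm}{\mathrm{Adm}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Ig}{\mathrm{Ig}}
\newcommand{\mc}{\mathcal}

\begin{document}
\title[Equidimensionality of Newton strata]{Equidimensionality of Newton strata in Siegel and unitary Shimura varieties with Iwahori level structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

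\begin{abstract}
We determine which Newton strata are equidimensional in the reduction of the Siegel modular variety, and of unitary Shimura varieties at a split prime, with Iwahori level structure. In the Siegel case these are the strata of $p$-rank $g$, $g-1$ and $g-3$. In the unitary case they are the strata whose local-local part has dimension or codimension at most $2$. For every stratum we compute the least dimension of an irreducible component. The results carry over to the Rapoport-Zink spaces for $\GL_n$ and $\GSp_{2g}$. For $g\geq 4$ we also decide when the supersingular locus is equidimensional if the level structure is a partial isotropic flag.
\end{abstract}
\maketitle

\section{Introduction}
Let $p$ be an odd prime and let $\FF$ be an algebraic closure of $\FF_p$. We consider a moduli space $\mc A$ over $\FF$, with a sufficiently fine level structure away from $p$, and a $p$-divisible group $X$ on $\mc A$ of dimension $r$, codimension $s$ and height $n=r+s$. There are two cases.
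\begin{itemize}
\item In the \emph{symplectic case}, $\mc A$ classifies principally polarized abelian varieties $A$ of dimension $g$. Here $X=A[p^\infty]$ and $r=s=g$.
\item In the \emph{split unitary case}, $\mc A$ is the good reduction of a unitary Shimura variety of signature $(r,s)$ for an imaginary quadratic field in which $p$ splits. Here $A[p^\infty]=X\times X^\vee$.
\end{itemize}
An Iwahori level structure is a complete flag of finite flat subgroup schemes of $X[p]$, self-dual in the symplectic case. These flags are classified by a proper surjective morphism $\pi:\mc A_I\to\mc A$. A Newton polygon $\xi$ defines a stratum $\mc W_\xi\subset\mc A$ and a stratum $\mc N_\xi=\pi^{-1}(\mc W_\xi)\subset \mc A_I$.

Every $\mc W_\xi$ is equidimensional, by work of Li and Oort \cite{LO}, Oort \cite{O1} and Hamacher \cite{Ham2}; compare Rapoport's questions in \cite[7.3]{Ra}. For $\mc N_\xi$ this can fail, and the question is for which $\xi$ it holds.

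Let us recall what is known. Yu \cite{Yu} described the supersingular locus $\mc S_I\subset\mc A_I$ for $g=2$. It has components of dimensions $1$ and $2$. G\"ortz and Yu \cite{GY2} showed that $\dim\mc S_I=g^2/2$ for even $g$, and found components of dimension $g(g-1)/2$ for odd $g$. Hartwig \cite{H1} computed the fibers of $\pi$ for $g=3$. The dimensions of the $p$-rank strata were obtained by Hamacher \cite{Ham1} in the symplectic case, and that of the $p$-rank $0$ locus by Hartwig \cite{H2} in the split unitary case. For general groups, G\"ortz, He and Rapoport \cite[Theorem 1.5]{GHR} classified the basic Rapoport-Zink spaces that are equidimensional of the dimension of the whole Shimura variety.

In this paper we answer the question for all Newton strata in the two cases above. To state the answer, call $\dim Z-\dim \mc W_\xi$ the \emph{excess} of an irreducible component $Z$ of $\mc N_\xi$, and write $E(\xi)$ for the set of excesses that occur. Thus $\mc N_\xi$ is equidimensional if and only if $E(\xi)$ has one element.

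Section \ref{SecGeneral} contains the arguments common to both cases. The $p$-rank $0$ locus of $\mc A_I$ is a union of Kottwitz-Rapoport (KR) strata, by Ng\^o and Genestier \cite{NG} and Hartwig \cite{H2}. We determine the dimensions of all its irreducible components, including the small ones. Purity then bounds the excess from below. We also show that the fiber of $\pi$ over a point with $a$-number $1$ usually has components of several dimensions, each of which lies in $E(\xi)$. In Sections \ref{SecSym} and \ref{SecUni} we combine these facts with upper bounds in the remaining cases, and obtain the following results.

\subsection{The Siegel modular variety}
\begin{thm}[Section \ref{SecSymMain}]\label{ThmSym}
In the symplectic case, let $\xi$ be a Newton polygon of $p$-rank $g-g_0$.
\begin{enumerate}
\item If $g_0\leq 1$, then $E(\xi)=\{0\}$.
\item If $g_0=2$, then $E(\xi)=\{0,1\}$.
\item If $g_0=3$, then $E(\xi)=\{1\}$.
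\item If $g_0\geq 4$, then $\min E(\xi)=1$ and $\{1,\dots,\lfloor g_0/2\rfloor\}\subset E(\xi)$.
\end{enumerate}
In particular, $\mc N_\xi$ is equidimensional if and only if $g_0\in\{0,1,3\}$.
\end{thm}
For $g\geq 3$ the smallest components of $\mc S_I$ therefore have dimension $\lfloor g^2/4\rfloor+1$. It is asserted in passing in \cite[\S 1]{GY2} and \cite[\S 2.1]{H1} that $\mc S_I$ is not equidimensional for any $g\geq 2$. The theorem confirms this for $g\neq 3$ and shows that $g=3$ is an exception.

\subsection{Unitary Shimura varieties}
\begin{thm}[Section \ref{SecUniMain}]\label{ThmUni}
In the split unitary case, let $r_0$ and $s_0$ be the dimension and the codimension of the part of $\xi$ with slopes strictly between $0$ and $1$. Put $h=\min(r_0,s_0)$.
\begin{enumerate}
\item If $h\leq 1$, then $E(\xi)=\{0\}$.
\item If $h=2$, then $E(\xi)=\{1\}$.
\item If $h\geq 3$, then $\min E(\xi)=1$ and $\{1,\dots,h-1\}\subset E(\xi)$.
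\end{enumerate}
In particular, $\mc N_\xi$ is equidimensional if and only if $h\leq 2$.
\end{thm}
By Proposition \ref{PropLocal}, both theorems also hold for the reduced Rapoport-Zink spaces with Iwahori level structure. They thus decide the equidimensionality of the unions $X(\mu,b)$ of affine Deligne-Lusztig varieties for $\GL_n$ and $\GSp_{2g}$ over $\QQ_p$, for every minuscule $\mu$ and every $b$.

\subsection{Partial flags}
In the symplectic case, let $J\subset\{1,\dots,g\}$. Let $\mc A_J\to\mc A$ classify flags $(H_i)_{i\in J}$ of isotropic subgroup schemes of $A[p]$, with $H_i$ of order $p^i$. These are the parahoric level structures that refine the given hyperspecial one.
\begin{thm}[Section \ref{SecParahoric}]\label{ThmParahoric}
Let $g\geq 4$. The supersingular locus of $\mc A_J$ is equidimensional if and only if $J\subset\{1\}$.
\end{thm}
We do not treat the other parahoric levels, and we do not determine the whole set $E(\xi)$ in the last cases of Theorems \ref{ThmSym} and \ref{ThmUni}.

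\subsection*{Notation}
We write $W$ for the Witt ring of $\FF$ and use contravariant Dieudonn\'e theory.
\begin{itemize}
\item A \emph{Dieudonn\'e lattice} in an isocrystal $(N,F)$ is a $W$-lattice $M$ stable under $F$ and $V=pF^{-1}$. Its $a$-number is $\dim M/(FM+VM)$.
\item A \emph{submodule} of a subquotient of $M/pM$ is a subspace stable under $F$ and $V$.
\item Newton polygons have slopes in $[0,1]$, and are symmetric in the symplectic case. A polygon is \emph{local-local} if it has no slope $0$ or $1$.
\item $\mc A^{(0)}\subset\mc A$ and $\mc A_I^{(0)}\subset\mc A_I$ are the closed subsets where $A$ has $p$-rank $0$, that is, where the polygon of $X$ is local-local. When we use them we assume $r,s\geq 1$.
\end{itemize}

\section{The general case}\label{SecGeneral}
\subsection{Newton strata and lattice chains}
We use the following facts about $\mc A$, for which we refer to \cite{LO}, \cite{O1}, \cite{VW} and \cite{Ham2}. In the unitary case, the deformation results of \cite{O1} apply by the Serre-Tate theorem.
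\begin{enumerate}
\item[(N1)] Each $\mc W_\xi$ is non-empty and equidimensional. If $\xi\neq\eta$ is a specialization of $\eta$, then $\dim\mc W_\xi<\dim\mc W_\eta$.
\item[(N2)] If $\xi$ is local-local, the points with $a$-number $1$ form a dense open subset of $\mc W_\xi$.
\item[(N3)] The dimension of $\mc A^{(0)}$ is $g(g-1)/2$ in the symplectic case and $rs-n+1$ in the unitary case.
\item[(N4)] In the symplectic case, the stratum of $p$-rank $g-g_0$ with all other slopes equal to $1/2$ has codimension $g_0(g_0+1)/2-\lfloor g_0^2/4\rfloor$.
\end{enumerate}

Let $M$ be the Dieudonn\'e module of $X$ at a point $y\in\mc A(\FF)$, so that $\dim M/FM=r$. A point of $\pi^{-1}(y)$ amounts to a chain of Dieudonn\'e lattices
\begin{equation}\label{EqChain}
M=M_0\supsetneq M_1\supsetneq\dots\supsetneq M_n=pM.
\end{equation}
We extend it by $M_{i+n}=pM_i$. In the symplectic case we require $M_i^\vee=M_{-i}$. The fiber $\pi^{-1}(y)$ is thus homeomorphic to the variety of complete (self-dual) flags of submodules of $M/pM$, cf.\ \cite[\S 4]{GY2}. Likewise the fibers of $\mc A_J\to\mc A$ are homeomorphic to varieties of flags of isotropic submodules with dimensions in $J$.

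\subsection{The excess}
Let $\mc M$ be the perfection of the reduced Rapoport-Zink space attached to $\xi$. By \cite[\S 3]{Zhu} it is the space of Dieudonn\'e lattices in an isocrystal $N$ with polygon $\xi$, self-dual up to a scalar in the symplectic case. Let $\mc M_I\to\mc M$ be the corresponding space of chains \eqref{EqChain}.

\begin{prop}\label{PropLocal}
The set $E(\xi)$ consists of the numbers $\dim Z-\dim\mc M$, where $Z$ runs through the irreducible components of $\mc M_I$. If $\xi_0$ is the local-local part of $\xi$, then $E(\xi)=E(\xi_0)$. If $\xi_0$ is empty, this means $E(\xi)=\{0\}$.
\end{prop}
\begin{proof}
We use the product structure of Oort and Mantovan, in the form of \cite[\S 4.3]{CS} and \cite{Ham3}. There is a pro-finite \'etale cover $\Ig$ of the perfection of a central leaf, which is smooth of some pure dimension $d$, and there is a surjective pro-\'etale morphism
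\[
\Ig\times\mc M\to\mc W_\xi^{\mathrm{perf}}.
\]
Under it, $X$ pulls back to the universal $p$-divisible group over $\mc M$. Base change along $\pi$ gives a surjective pro-\'etale morphism $\Ig\times\mc M_I\to\mc N_\xi^{\mathrm{perf}}$.

Such morphisms preserve the dimensions of local rings. Hence $\dim\mc W_\xi=\dim\mc M+d$, and the local dimensions of $\mc N_\xi$ at closed points are those of $\mc M_I$ increased by $d$. The set of local dimensions at closed points is the set of dimensions of irreducible components. This proves the first claim.

For the second claim we argue as in the shuffle construction of \cite{Yu} and \cite{H1}. A Dieudonn\'e lattice is the direct sum of its parts of slope $0$, of slope $1$, and of the remaining slopes. The first two summands are generated by vectors fixed by $F$ and by $V$, respectively, so they are locally constant in families. Each step of a chain changes exactly one of the three summands, and which one is again locally constant. Once these discrete data are fixed, the chain of local-local summands is arbitrary, apart from its scalar of self-duality in the symplectic case. Thus $\mc M$ and $\mc M_I$ are disjoint unions of open and closed subsets of their analogues for $\xi_0$, and these subsets cover the latter spaces.
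\end{proof}

The following consequence of purity is standard.
\begin{lem}\label{LemPurity}
Let $Y$ be an irreducible variety with a morphism to $\mc A$, and let $\eta$ be the Newton polygon at its generic point. Every irreducible component $Z$ of the preimage of $\mc W_\xi$ in $Y$ satisfies
\[
\dim Z-\dim\mc W_\xi\geq\dim Y-\dim\mc W_\eta.
\]
\end{lem}
\begin{proof}
We use induction on $\dim Y$. The case $\xi=\eta$ is clear. Otherwise $Z$ lies in an irreducible component $Y'$ of the closed subset where the polygon differs from $\eta$. By the purity theorem of de Jong and Oort \cite[Theorem 4.1]{dJO} we have $\dim Y'=\dim Y-1$. The generic polygon $\eta'$ of $Y'$ satisfies $\dim\mc W_{\eta'}\leq\dim\mc W_\eta-1$ by (N1). Now apply the induction hypothesis to $Y'$.
\end{proof}

\subsection{The maximal KR strata of $p$-rank $0$}
For a chain \eqref{EqChain} there is a unique bijection $w:\ZZ\to\ZZ$ with $w(i+n)=w(i)+n$ such that
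\[
M_i=\sum_{j>i}We_j\quad\text{and}\quad FM_i=\sum_{j>i}We_{w(j)}\qquad(i\in\ZZ)
\]
for suitable vectors $e_j$ with $e_{j+n}=pe_j$. It satisfies
\begin{equation}\label{EqAdm}
i\leq w(i)\leq i+n,\qquad\sum_{i=1}^n(w(i)-i)=rn,
\end{equation}
and in the symplectic case also
\begin{equation}\label{EqSym}
w(1-i)=n+1-w(i).
\end{equation}
The set $\Adm$ of all such $w$ is the admissible set \cite{KR}, and the locus $\mc A_w\subset\mc A_I$ of chains with invariant $w$ is a KR stratum. It is non-empty and equidimensional of dimension $\ell(w)$, and the closure relations are given by the Bruhat order. See \cite[\S 2]{GY2} and \cite{Hai}. The customary indexing by the Hodge filtration differs from ours by the passage from $F$ to $pF^{-1}$, which preserves length and order.

We recall the length and the order. Let $\Inv(w)$ be the set of pairs $i<j$ with $w(i)>w(j)$, modulo simultaneous translation by $n$. In the unitary case $\ell(w)=|\Inv(w)|$. In the symplectic case $\ell(w)$ is the number of orbits of $(i,j)\mapsto(1-j,1-i)$ on $\Inv(w)$.

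For $i<j$ with $i\not\equiv j \pmod n$, let $t_{ij}$ be the $n$-periodic transposition of $i$ and $j$. In the symplectic case, multiply it by the periodic transposition of $1-i$ and $1-j$ unless $i+j\equiv 1\pmod n$. The Bruhat order is generated by the relations $w<wt_{ij}$ for $w(i)<w(j)$.

The map $F$ is bijective on the line $M_{i-1}/M_i$ if and only if $w(i)=i$, and $V$ is bijective on it if and only if $w(i)=i+n$. Therefore, as shown in \cite[Th\'eor\`eme 4.1]{NG} and \cite{H2}, the locus $\mc A_I^{(0)}$ is the union of the KR strata indexed by
\[
\Adm^{(0)}=\{w\in\Adm\mid i<w(i)<i+n\text{ for all }i\}.
\]

\begin{defn}
An element $w\in\Adm^{(0)}$ is \emph{noncrossing} if there are no integers $i,j$ with $i<j<w(i)<w(j)<i+n$.
\end{defn}

\begin{prop}\label{PropMaximal}
The irreducible components of $\mc A_I^{(0)}$ are the closures of the irreducible components of the strata $\mc A_w$ with $w$ noncrossing.
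\end{prop}
\begin{proof}
We must show that the noncrossing elements are the maximal elements of $\Adm^{(0)}$. Since $\mc A_I^{(0)}$ is closed, $\Adm^{(0)}$ contains all elements below any of its members. So $w$ fails to be maximal exactly when $wt_{ij}\in\Adm^{(0)}$ for some $i<j$ with $w(i)<w(j)$. As $wt_{ij}$ sends $i$ to $w(j)$ and $j$ to $w(i)$, this membership is equivalent to $w(j)<i+n$ and $j<w(i)$. In the symplectic case the inequalities at $1-i$ and $1-j$ follow from \eqref{EqSym}.
\end{proof}

To count inversions we use chord diagrams, as in the theory of positroids \cite{Pos}, \cite{KLS}. Related counts for the strata of largest dimension are in \cite[\S 8]{GY2}, \cite{Ham1} and \cite{H2}. Place $\ZZ/n\ZZ$ at the vertices of a regular polygon and join each $i$ to $w(i)$. Then $w$ is noncrossing if and only if no two chords with four distinct endpoints meet. For a cycle $B\subset\ZZ/n\ZZ$ of $w$ put
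\[
r_B=\frac1n\sum_{i\in B}(w(i)-i),\qquad s_B=|B|-r_B.
\]
If $B$ is represented in an interval $(a,a+n]$, then $r_B$ is the number of representatives $i$ with $w(i)>a+n$. We have $\sum_B r_B=r$ and $\sum_B s_B=s$.

\begin{lem}\label{LemInversions}
Let $w$ be noncrossing, with $c$ cycles on $\ZZ/n\ZZ$.
\begin{enumerate}
\item Every cycle $B$ has $\min(r_B,s_B)=1$, and $w$ is increasing on the preimage of $B$ in $\ZZ$.
\item Distinct cycles $B,B'$ can be represented in intervals $(a,b]$ and $(b,a+n]$. The inversions $(i,j)$ with $i$ over $B$ and $j$ over $B'$ are then the pairs of representatives with $w(i)>a+n\geq w(j)$.
\item $|\Inv(w)|=rs-n+c$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) No chord of $B$ has points of $B$ on both sides, since the rest of the cycle would have to cross it. So $w$ moves the points of $B$ one step forward or one step backward in their cyclic order. On the preimage of $B$ in $\ZZ$ it is therefore the shift by $1$ or by $|B|-1$ places, and $r_B$ equals $1$ or $|B|-1$ accordingly.

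(2) The cycle $B'$ lies in a single arc between consecutive points of $B$, as otherwise one of its chords would cross a chord of $B$. This gives the intervals. Translate an inversion $(i,j)$ so that $i\in(a,b]$. Then $b<j<w(j)<w(i)<b+n$. Since $j$ and $w(j)$ lie over $B'$, both are in $(b,a+n]$. Since $w(i)$ lies over $B$, it exceeds $a+n$. The converse is clear.

(3) By (1) and (2),
\[
|\Inv(w)|=\sum_{B\neq B'}r_Bs_{B'}=rs-\sum_Br_Bs_B=rs-\sum_B(|B|-1).\qedhere
\]
\end{proof}

\subsection{Submodules when the $a$-number is $1$}\label{SecAOne}
Let $M$ be local-local with $a$-number $1$ and put $D=M/pM$. Choose $x\in D$ outside $FD+VD$. As $F$ and $V$ are nilpotent and $FV=VF=0$, the vectors $Fx,\dots,F^sx$ form a basis of $FD$, and $Vx,\dots,V^rx$ form a basis of $VD$. The intersection $L=FD\cap VD=\ker V\cap\ker F$ is a line.

Every non-zero submodule of $D$ contains $L$, and every proper submodule lies in $FD+VD$. Flags of submodules of $D$ are therefore the same as flags of submodules of
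\[
(FD+VD)/L=U\oplus U',\qquad U=FD/L,\quad U'=VD/L.
\]
On $U$, of dimension $s-1$, the map $V$ vanishes and $F$ has a single Jordan block. On $U'$, of dimension $r-1$, the roles of $F$ and $V$ are exchanged. Write $U_i\subset U$ and $U'_j\subset U'$ for the unique submodules of dimensions $i$ and $j$.

\begin{defn}
Let $1\leq i\leq s-1$ and $1\leq j\leq r-1$. A subspace of $U_i\oplus U'_j$ is \emph{oblique of type $(i,j)$} if it is the preimage of a line in the plane $U_i/U_{i-1}\oplus U'_j/U'_{j-1}$ different from the two axes.
\end{defn}

\begin{lem}\label{LemSubmodules}\leavevmode
\begin{enumerate}
\item The submodules of $U\oplus U'$ are the $U_i\oplus U'_j$ and the oblique subspaces.
\item The oblique submodules of type $(i,j)$ form a copy of $\GG_m$, which is open in the variety of submodules of dimension $i+j-1$.
\item Let $S$ be oblique of type $(i,j)$. Every proper submodule of $S$ lies in $U_{i-1}\oplus U'_{j-1}$. Every submodule properly containing $S$ contains $U_i\oplus U'_j$.
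\end{enumerate}
\end{lem}
\begin{proof}
Let $S$ be a submodule with projections $U_i$ and $U'_j$. If $i=0$ or $j=0$, then $S=U_i\oplus U'_j$. Otherwise $S$ contains $FS+VS=U_{i-1}\oplus U'_{j-1}$, and its image in the plane above surjects onto both axes. This gives (1). It also gives (2), because a submodule of dimension $i+j-1$ is oblique of type $(i,j)$ if and only if its projections have dimensions at least $i$ and $j$.

If $S$ is oblique, then $FS+VS$ has codimension $1$ in $S$ and is thus its only maximal submodule. Let $S'\supsetneq S$ be a submodule. If $S'$ is oblique, replace it by its maximal submodule, which still contains $S$. Then $S'$ is the sum of its projections, so it contains $U_i\oplus U'_j$.
\end{proof}

\begin{lem}\label{LemDominate}
Let $\xi$ be local-local. Suppose that the fiber of $\pi$ over every closed point of $\mc W_\xi$ with $a$-number $1$ has an irreducible component of dimension $k$. Then $\mc N_\xi$ has an irreducible component of dimension $\dim\mc W_\xi+k$. The same holds for the preimage of $\mc W_\xi$ in $\mc A_J$.
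\end{lem}
\begin{proof}
The set of dimensions of the irreducible components of a fiber depends constructibly on the base point \cite[\S 9]{EGA}. By (N2), the fiber over a generic point of $\mc W_\xi$ has a component of dimension $k$. Its closure is an irreducible component of the preimage of $\mc W_\xi$, and it has the stated dimension by (N1).
\end{proof}

\section{The symplectic case}\label{SecSym}
\subsection{The $p$-rank $0$ locus}
Let $w$ be noncrossing. By \eqref{EqSym}, the reflection $i\mapsto 1-i$ of the polygon maps each cycle $B$ of $w$ to a cycle $B^*$, and $r_{B^*}=s_B$. Let $m(w)$ be the number of unordered pairs $\{B,B^*\}$ with $B\neq B^*$. Every cycle has at least two elements, so $m(w)\leq\lfloor g/2\rfloor$.

\begin{prop}\label{PropSymLength}
We have $\ell(w)=g(g-1)/2+m(w)$. There is exactly one noncrossing element with $m(w)=0$, and its KR stratum is supersingular.
\end{prop}
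\begin{proof}
If $B=B^*$, then $r_B=s_B=1$ by Lemma \ref{LemInversions}(1), so $B=\{i,1-i\}$ for some $i$. Let $c_0$ be the number of these cycles. Lemma \ref{LemInversions}(3) gives
\[
|\Inv(w)|=g^2-2g+c_0+2m(w).
\]

We count the inversions fixed by $(i,j)\mapsto(1-j,1-i)$, that is, those with $i+j\equiv 1\pmod n$. Such an inversion has $i$ over a cycle $B$ and $j$ over $B^*\neq B$. The convex hulls of $B$ and $B^*$ are disjoint, so they do not meet the axis of the reflection. Hence $B$ and $B^*$ are represented in $(a,a+g]$ and $(a+g,a+n]$, where $a\in\{0,g\}$.

The mirror image of $i\in(a,a+g]$ is represented by $j=2a+n+1-i$, and $w(j)=2a+2n+1-w(i)$ by \eqref{EqSym}. So $w(i)>a+n$ is equivalent to $w(j)\leq a+n$. By Lemma \ref{LemInversions}(2), there are $r_B$ fixed inversions with $i$ over $B$. Since $r_B+r_{B^*}=|B|$, there are $g-c_0$ fixed inversions in all. The number of orbits is
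\[
\tfrac12\bigl(|\Inv(w)|+g-c_0\bigr)=g(g-1)/2+m(w).
\]

The condition $m(w)=0$ means $w(i)\equiv 1-i\pmod n$ for all $i$. This defines a unique element of $\Adm^{(0)}$, which is noncrossing. It maps $(0,g]$ onto $(g,n]$ and $(g,n]$ onto $(n,n+g]$. On its stratum we get $FM_0=M_g$ and $FM_g=pM_0$, so all slopes are $1/2$.
\end{proof}

\begin{cor}\label{CorSymLower}
If $g\geq 3$ and $\xi$ is local-local, then $\min E(\xi)\geq 1$.
\end{cor}
\begin{proof}
An irreducible component $Z$ of $\mc N_\xi$ lies in an irreducible component $Y$ of $\mc A_I^{(0)}$. Let $w$ be the noncrossing element attached to $Y$ by Proposition \ref{PropMaximal}. By Lemma \ref{LemPurity} and (N3), the excess of $Z$ is at least $\dim Y-\dim\mc A^{(0)}=m(w)$. If $m(w)=0$, then $Y$ is supersingular. In this case $Z=Y$, and its excess is
\[
g(g-1)/2-\lfloor g^2/4\rfloor=\lfloor(g-1)^2/4\rfloor\geq 1.\qedhere
\]
\end{proof}

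\subsection{Components of small dimension}
We keep the notation of Section \ref{SecAOne}. The polarization induces a symplectic form on $U\oplus U'$ for which $U$ and $U'$ are Lagrangian.

\begin{lem}\label{LemIsotropic}
Every submodule of $U\oplus U'$ of dimension at most $g-1$ is isotropic.
\end{lem}
\begin{proof}
The orthogonal complement of a submodule is a submodule, so $U_i^\perp=U\oplus U'_{g-1-i}$. Hence $U_i\oplus U'_j$ is isotropic for $i+j\leq g-1$. An oblique submodule of type $(i,j)$ with $i+j\leq g$ is spanned by $U_{i-1}\oplus U'_{j-1}$ and one vector of $U_i\oplus U'_j$. This vector is orthogonal to $U_{i-1}\oplus U'_{j-1}$.
\end{proof}

Consequently, over a point of $\mc A^{(0)}$ with $a$-number $1$, the fiber of $\mc A_J\to\mc A$ is the variety of all flags $(S_{i-1})_{i\in J}$ of submodules of $U\oplus U'$ with $\dim S_l=l$.

\begin{prop}\label{PropSymSmall}
If $\xi$ is local-local, then $\{1,\dots,\lfloor g/2\rfloor\}\subset E(\xi)$.
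\end{prop}
\begin{proof}
Let $1\leq k\leq g/2$ and put $q=g-2k$. Consider the flags $S_0\subset\dots\subset S_{g-1}$ such that $S_{q+2t-1}$ is oblique of type $(q+t,t)$ for $1\leq t\leq k$. They form an open subset of the fiber by Lemma \ref{LemSubmodules}(2). By Lemma \ref{LemSubmodules}(3), their other members are forced: $S_l=U_l$ for $l\leq q$, and $S_{q+2t}=U_{q+t}\oplus U'_t$ for $1\leq t<k$. The $k$ oblique members can be chosen independently. So the open subset is $\GG_m^k$, and Lemma \ref{LemDominate} applies.
\end{proof}

\subsection{The equidimensional Newton strata}\label{SecSymMain}
\begin{proof}[Proof of Theorem \ref{ThmSym}]
By Proposition \ref{PropLocal} we may assume that $\xi$ is local-local and $g=g_0\geq 1$. For $g=1$ the stratum is finite. For $g=2$ we have $\mc W_\xi=\mc A^{(0)}$, so $E(\xi)$ is the set of values of $m(w)$. It lies in $\{0,1\}$, contains $0$ by Proposition \ref{PropSymLength}, and contains $1$ by Proposition \ref{PropSymSmall}.

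For $g\geq 3$, Corollary \ref{CorSymLower} and Proposition \ref{PropSymSmall} give $\min E(\xi)=1$, and they prove (4).

It remains to show that the excess is at most $1$ for $g=3$. In this case $\dim\mc A_I^{(0)}\leq 4$ by Proposition \ref{PropSymLength}, and there are two local-local polygons. The one with slopes $1/3$ and $2/3$ has $\dim\mc W_\xi=3$, so the bound holds. The supersingular one has $\dim\mc W_\xi=2$, and we need $\dim\mc S_I\leq 3$. This is known. By \cite[Theorems 1.4 and 1.5]{GY2}, a KR stratum which is not superspecial is irreducible and not contained in $\mc S_I$. By \cite[Proposition 4.6]{GY1}, the superspecial strata have dimension at most $3$. The same bound can be read off from \cite{H1}.
\end{proof}

\subsection{An application to partial flags}\label{SecParahoric}
Write $\mc S_J\subset\mc A_J$ for the supersingular locus.

\begin{lem}\label{LemParSmall}
If $J\not\subset\{1\}$, then $\mc S_J$ has an irreducible component of dimension $\lfloor g^2/4\rfloor+1$.
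\end{lem}
\begin{proof}
Put $l=\max J-1\geq 1$. Over a supersingular point with $a$-number $1$, consider the flags whose largest member $S_l$ is oblique of type $(l,1)$. Their other members lie in $U_{l-1}$ and are therefore determined. These flags form an open copy of $\GG_m$ in the fiber. Now use Lemma \ref{LemDominate}.
\end{proof}

\begin{lem}\label{LemParLarge}
If $g\geq 4$ and $J\not\subset\{1\}$, then $\dim\mc S_J\geq\lfloor g^2/4\rfloor+2$.
\end{lem}
\begin{proof}
Put $f=g-4$. Let $\mc E\subset\mc A$ be the Ekedahl-Oort stratum with elementary sequence $(1,2,\dots,f,f,f,f+1,f+2)$; for $g=4$ this is $(0,0,1,2)$. It is equidimensional of codimension $7$, and the closure of each of its components contains a superspecial point. See \cite{O2} and \cite[Propositions 2.3 and 2.5]{GY2}. On $\mc E$ the $p$-rank is $f$, and the local-local part of $A[p]$ is isomorphic to $C[p]^2$, where $C$ is a supersingular abelian surface with $a$-number $1$.

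Let $M$ be the local-local part of the Dieudonn\'e module at a point of $\mc E$, and put $D=M/pM$ and $R=FD+VD$. By Section \ref{SecAOne}, $D$ is a sum of two modules with bases of the form $x,Fx,Vx,F^2x$. So $R$ has dimension $6$, and
\[
\Sigma:=R^\perp=\ker F\cap\ker V=F^2D=V^2D
\]
has dimension $2$. For $\Lambda=FM+VM$, both $F\Lambda$ and $V\Lambda$ equal the preimage of $\Sigma$ in $M$. Hence $F^2\Lambda=p\Lambda$. By (N4), $\mc E$ lies in a Newton stratum $\mc W_\eta$ of codimension $6$.

We claim that for $k=2,3,4$ the isotropic submodules of $D$ of dimension $k$ form a variety of dimension at least $3$. For $k=3,4$, take the preimages of the lines and of the Lagrangian planes in the symplectic space $R/\Sigma$. For $k=2$, choose a line $L\subset\Sigma$. The space $K_L=\{y\in R\mid Fy,Vy\in L\}$ has dimension $4$, and the planes between $L$ and $K_L$ form a $\PP^2$ of isotropic submodules. Each of them other than $\Sigma$ determines $L$. Letting $L$ vary proves the claim.

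For $4<k\leq g$ we add a fixed $(k-4)$-dimensional submodule of the \'etale part to the submodules of dimension $4$. Every isotropic submodule is a member of a complete self-dual flag of submodules. As $J$ contains some $k\geq 2$, all fibers of $\mc A_J\to\mc A$ over $\mc E$ have dimension at least $3$.

By properness there is a closed irreducible $Y\subset\mc A_J$ which maps onto the closure of a component of $\mc E$ and satisfies
\[
\dim Y\geq\dim\mc E+3=\dim\mc W_\eta+2.
\]
It meets $\mc S_J$, and Lemma \ref{LemPurity} gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmParahoric}]
If $J\not\subset\{1\}$, Lemmas \ref{LemParSmall} and \ref{LemParLarge} show that $\mc S_J$ is not equidimensional. The case $J=\emptyset$ is (N1).

Let $J=\{1\}$. The space $\mc A_J$ is equidimensional of dimension $g(g+1)/2$ by the flatness theorem of \cite{Go}. By Lemma \ref{LemPurity}, every component of $\mc S_J$ has dimension at least $\lfloor g^2/4\rfloor$.

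The fiber over a supersingular point with $a$-number $a$ is $\PP^{a-1}$. By Harashita \cite{Ha}, these points form a locus of dimension $\lfloor(g^2-a^2+1)/4\rfloor$. Its preimage therefore has dimension
\[
\left\lfloor\frac{g^2-(a-1)(a-3)}{4}\right\rfloor\leq\left\lfloor\frac{g^2+1}{4}\right\rfloor=\left\lfloor\frac{g^2}{4}\right\rfloor.\qedhere
\]
\end{proof}

\section{The split unitary case}\label{SecUni}
\subsection{Components of small dimension}
\begin{prop}\label{PropUniSmall}
Let $\xi$ be local-local and assume that $h=\min(r,s)\geq 2$. Then $\min E(\xi)=1$ and $\{1,\dots,h-1\}\subset E(\xi)$.
\end{prop}
\begin{proof}
By Lemma \ref{LemInversions}(1), a noncrossing element has $c\geq 2$ cycles. By Lemma \ref{LemInversions}(3) and (N3), its length is $\dim\mc A^{(0)}+c-1$. So every irreducible component of $\mc A_I^{(0)}$ has dimension greater than $\dim\mc A^{(0)}$, and Lemma \ref{LemPurity} gives $\min E(\xi)\geq 1$.

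Let $1\leq k\leq h-1$ and put $q=s-1-k$. Over a point with $a$-number $1$, consider the complete flags $(S_l)$ in $U\oplus U'$ such that $S_{q+2t-1}$ is oblique of type $(q+t,t)$ for $1\leq t\leq k$. By Lemma \ref{LemSubmodules} they form an open subset of the fiber, and $S_{q+2t}=U_{q+t}\oplus U'_t$ for $0\leq t\leq k$. The members below $S_q=U_q$ and above $S_{q+2k}=U\oplus U'_k$ are determined by their dimensions. So the open subset is $\GG_m^k$, and $k\in E(\xi)$ by Lemma \ref{LemDominate}.
\end{proof}

\subsection{An upper bound in signature $(2,n-2)$}
Assume that $r=2\leq s$ and that $\xi$ is local-local. There is an integer $m\geq 2$ such that one of the following holds.
\begin{enumerate}
\item[(a)] The isocrystal $N$ is simple and $n=2m+1$.
\item[(b)] $N=N_1\oplus N_2$, where $N_1$ and $N_2$ are simple of slopes $1/m$ and $1/(n-m)$, and $2m\leq n$.
\end{enumerate}
For simple summands with dimensions $r_i$ and codimensions $s_i$, ordered by increasing slope, Viehmann's formula \cite{Vi} reads
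\[
\dim\mc M=\sum_i\frac{(r_i-1)(s_i-1)}{2}+\sum_{i<j}r_is_j.
\]
In both cases this gives $\dim\mc M=m-1$.

For $j\geq 1$ put $T_j=pF^{-j}$. Let $\mc M_j\subset\mc M$ be the locally closed subset of lattices with
\[
T_jM\subset M\quad\text{and}\quad T_jM\not\subset FM.
\]
If $T_j$ preserves a lattice, its slopes are non-negative, and so $j\leq m$. As $T_1=V$, the sets $\mc M_1,\dots,\mc M_m$ partition $\mc M$.

\begin{lem}\label{LemFiber}
The fibers of $\mc M_I\to\mc M$ over $\mc M_j$ have dimension at most $j$.
\end{lem}
\begin{proof}
Let $M\in\mc M_j$. The nilpotent map $F$ has two Jordan blocks on $D=M/pM$. The equality $\dim D/F^iD=2i$ is equivalent to $pM\subset F^iM$, and hence to $i\leq j$. So the smaller block has size $j$.

It suffices to show that a nilpotent semilinear map $F$ on a space $D$ with blocks of sizes $k\geq j\geq 0$ has at most a $j$-dimensional variety of stable complete flags. We use Spaltenstein's induction \cite{Sp} on $k+j$. For $j=0$ there is one flag. Otherwise the stable hyperplanes are those containing $FD$, and they form a $\PP^1$. On a hyperplane not killed by $F^{k-1}$ the blocks have sizes $(k,j-1)$. There is at most one other stable hyperplane. It exists only for $k>j$, and its blocks have sizes $(k-1,j)$. The dimension is thus at most $\max(1+(j-1),j)=j$.
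\end{proof}

\begin{lem}\label{LemBase}
We have $\dim\mc M_j\leq m-j$.
\end{lem}
\begin{proof}
We first make an observation. Let $T$ be a semilinear automorphism of an isocrystal with positive slopes, and let $\Lambda,\Lambda'$ be $T$-stable lattices with $\Lambda/T\Lambda$ of length $1$. Then $\Lambda=T^k\Lambda'$ for some $k\in\ZZ$. Indeed, choose $k$ with $T^k\Lambda'\subset\Lambda$ and $T^k\Lambda'\not\subset T\Lambda$. Then $\Lambda=T^k\Lambda'+T\Lambda$, and iterating gives $\Lambda=T^k\Lambda'$.

We now use descending induction on $j$. Write $T=T_j$, so that $M/TM$ has length $n-2j$ for $M\in\mc M_j$.

Let $j=m$. We show that only finitely many points of $\mc M_m$ lie between any two given lattices. In case (a) this follows from the observation. In case (b) with $n=2m$ we have $TM=M$. Then $M$ is generated by a lattice in the space of $T$-fixed vectors of $N$, which is a finite-dimensional vector space over a finite extension of $\QQ_p$. In case (b) with $n>2m$, the slope of $T$ is zero on $N_1$ and positive on $N_2$. The Fitting decomposition gives $M=(M\cap N_1)\oplus(M\cap N_2)$, and the observation applies to $F$ on each summand.

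Let $j<m$ and $M\in\mc M_j$. The slopes of $T$ are positive, so $T$ induces a non-zero nilpotent map on the plane $M/FM$. Thus $T^2M\subset FM$, and
\[
M'=TM+FM
\]
has colength $1$ in $M$. It is stable under $F$, $T$ and $V=F^{j-1}T$.

We claim that $TM'\subset FM'$. As $TFM=FTM\subset FM'$, we need $T^2M\subset FM'$. Suppose this fails. Since $FM'$ has colength $1$ in $FM$, we get
\[
FM=T^2M+FM'\subset TM+F^2M.
\]
By iteration $FM\subset TM+F^kM$ for all $k$, and so $FM\subset TM$. Then $TM=M'$ has colength $1$ in $M$, contradicting $n-2j\geq 2$.

The claim says that $T_{j+1}M'\subset M'$. Since the colength of $M'$ in $M$ is constant, $M\mapsto M'$ is a morphism of perfect schemes from $\mc M_j$ to $\bigcup_{i>j}\mc M_i$. Its fibers have dimension at most $1$, because $M/M'$ is a line in the plane $F^{-1}M'/M'$. Hence $\dim\mc M_j\leq 1+(m-j-1)$.
\end{proof}

\subsection{The equidimensional Newton strata}\label{SecUniMain}
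\begin{proof}[Proof of Theorem \ref{ThmUni}]
By Proposition \ref{PropLocal} we may assume that $\xi$ is local-local. Replacing $X$ by $X^\vee$ if necessary, we may assume that $1\leq r\leq s$, so that $h=r$.

If $r=1$, every point of $\mc W_\xi$ has $a$-number $1$, and $U'=0$. Each fiber of the proper map $\mc N_\xi\to\mc W_\xi$ is then a single point, so $E(\xi)=\{0\}$.

If $r=2$, Lemmas \ref{LemFiber} and \ref{LemBase} give $\dim\mc M_I\leq m=\dim\mc M+1$. With Propositions \ref{PropLocal} and \ref{PropUniSmall} this yields $E(\xi)=\{1\}$.

The case $r\geq 3$ is Proposition \ref{PropUniSmall}.
\end{proof}

\begin{remark}
The inclusions in Theorems \ref{ThmSym}(4) and \ref{ThmUni}(3) are equalities for the generic polygon $\xi$ of $\mc A^{(0)}$. Indeed, then $\dim\mc W_\xi=\dim\mc A^{(0)}$, and a noncrossing element satisfies $m(w)\leq\lfloor g/2\rfloor$ in the symplectic case and has at most $\min(r,s)$ cycles in the unitary case.
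\end{remark}

\begin{thebibliography}{99}
\bibitem{CS} A. Caraiani and P. Scholze, \emph{On the generic part of the cohomology of compact unitary Shimura varieties}, Ann. of Math. \textbf{186} (2017).
\bibitem{Go} U. G\"ortz, \emph{On the flatness of local models for the symplectic group}, Adv. Math. \textbf{176} (2003).
\bibitem{GHR} U. G\"ortz, X. He and M. Rapoport, \emph{Extremal cases of Rapoport-Zink spaces}, J. Inst. Math. Jussieu \textbf{21} (2022), arXiv:1909.00423.
\bibitem{GY1} U. G\"ortz and C.-F. Yu, \emph{Supersingular Kottwitz-Rapoport strata and Deligne-Lusztig varieties}, J. Inst. Math. Jussieu \textbf{9} (2010), arXiv:0802.3260.
\bibitem{GY2} U. G\"ortz and C.-F. Yu, \emph{The supersingular locus in Siegel modular varieties with Iwahori level structure}, Math. Ann. \textbf{353} (2012), arXiv:0807.1229.
\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).
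\bibitem{Hai} T. Haines, \emph{Introduction to Shimura varieties with bad reduction of parahoric type}, Clay Math. Proc. \textbf{4} (2005).
\bibitem{Ham1} P. Hamacher, \emph{The $p$-rank stratification on the Siegel moduli space with Iwahori level structure}, Manuscripta Math. \textbf{143} (2014), arXiv:1109.5061.
\bibitem{Ham2} P. Hamacher, \emph{The geometry of Newton strata in the reduction modulo $p$ of Shimura varieties of PEL type}, Duke Math. J. \textbf{164} (2015).
\bibitem{Ham3} P. Hamacher, \emph{The product structure of Newton strata in the good reduction of Shimura varieties of Hodge type}, J. Algebraic Geom. \textbf{28} (2019), arXiv:1605.05540.
\bibitem{Ha} S. Harashita, \emph{The $a$-number stratification on the moduli space of supersingular abelian varieties}, J. Pure Appl. Algebra \textbf{193} (2004).
\bibitem{H1} P. Hartwig, \emph{On the reduction of the Siegel moduli space of abelian varieties of dimension 3 with Iwahori level structure}, M\"unster J. Math. \textbf{4} (2011), arXiv:0911.5661.
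\bibitem{H2} P. Hartwig, \emph{Kottwitz-Rapoport and $p$-rank strata in the reduction of Shimura varieties of PEL type}, Ann. Inst. Fourier \textbf{65} (2015), arXiv:1210.1559.
\bibitem{dJO} A. J. de Jong and F. Oort, \emph{Purity of the stratification by Newton polygons}, J. Amer. Math. Soc. \textbf{13} (2000).
\bibitem{KLS} A. Knutson, T. Lam and D. Speyer, \emph{Positroid varieties: juggling and geometry}, Compos. Math. \textbf{149} (2013).
\bibitem{KR} R. Kottwitz and M. Rapoport, \emph{Minuscule alcoves for $\GL_n$ and $\GSp_{2n}$}, Manuscripta Math. \textbf{102} (2000).
\bibitem{LO} K.-Z. Li and F. Oort, \emph{Moduli of supersingular abelian varieties}, Lecture Notes in Math. 1680, Springer, 1998.
\bibitem{NG} B. C. Ng\^o and A. Genestier, \emph{Alc\^oves et $p$-rang des vari\'et\'es ab\'eliennes}, Ann. Inst. Fourier \textbf{52} (2002).
\bibitem{O1} F. Oort, \emph{Newton polygon strata in the moduli space of abelian varieties}, in: Moduli of abelian varieties, Progr. Math. 195, Birkh\"auser, 2001.
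\bibitem{O2} F. Oort, \emph{A stratification of a moduli space of abelian varieties}, in: Moduli of abelian varieties, Progr. Math. 195, Birkh\"auser, 2001.
\bibitem{Pos} A. Postnikov, \emph{Total positivity, Grassmannians, and networks}, arXiv:math/0609764.
\bibitem{Ra} M. Rapoport, \emph{A guide to the reduction modulo $p$ of Shimura varieties}, Ast\'erisque \textbf{298} (2005).
\bibitem{Sp} N. Spaltenstein, \emph{The fixed point set of a unipotent transformation on the flag manifold}, Indag. Math. \textbf{38} (1976).
\bibitem{Vi} E. Viehmann, \emph{Moduli spaces of $p$-divisible groups}, J. Algebraic Geom. \textbf{17} (2008).
\bibitem{VW} E. Viehmann and T. Wedhorn, \emph{Ekedahl-Oort and Newton strata for Shimura varieties of PEL type}, Math. Ann. \textbf{356} (2013).
\bibitem{Yu} C.-F. Yu, \emph{Irreducibility and $p$-adic monodromies on the Siegel moduli spaces}, Adv. Math. \textbf{218} (2008).
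\bibitem{Zhu} X. Zhu, \emph{Affine Grassmannians and the geometric Satake in mixed characteristic}, Ann. of Math. \textbf{185} (2017).
\end{thebibliography}
\end{document}
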